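\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\veps}{\boldsymbol{\varepsilon}}
\newcommand{\SP}[2]{\langle\,#1\,|\,#2\,\rangle}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\HR}{\mathscr{H}}
\newcommand{\HP}{\mathscr{K}}
\newcommand{\Fock}{\mathscr{F}}
\newcommand{\core}{\mathscr{D}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Qc}{\mathcal{Q}_{\mathrm{c}}}
\newcommand{\nQ}[1]{\|#1\|_{\mathcal{Q}}}
\newcommand{\Hf}{H_{\mathrm{f}}}
\newcommand{\ad}{a^\dagger}
\newcommand{\gc}{\gamma_{\mathrm{c}}}
\newcommand{\dS}[1]{\dot{S}_{#1}}
\newcommand{\fd}{\mathfrak{d}}
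\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fq}{\mathfrak{q}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Ground states of the no-pair operator]{Existence of ground states of the no-pair operator in relativistic QED by the Ritz method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the no-pair model of a hydrogen-like atom coupled to the quantized radiation field. K\"onenberg, Matte, and Stockmeyer showed that its ground state energy is an evenly degenerate eigenvalue, whatever the fine-structure constant and the ultra-violet cut-off, if the Coulomb coupling constant lies strictly between $0$ and $2/(2/\pi+\pi/2)$. We give a short, self-contained proof of this theorem. The energy is minimized over states with the electron in a ball and with finitely many photons in finitely many modes. Two commutator identities then show that the minimizers form a relatively compact sequence. The proof needs no photon mass, no convergence theory for approximating Hamiltonians, no exponential localization, no photon derivative bound, and no information on the operator domain of the Hamiltonian.
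\end{abstract}

\maketitle

\section{Introduction}

\noindent
The subject of this article is the no-pair operator
\begin{equation}\label{NP}
H^+_\gamma:=P^+\,(D-\gamma/|\V{x}|+\Hf)\,P^+,\qquad P^+:=\id_{[0,\infty)}(D)\,,
\end{equation}
a model of a hydrogen-like atom in quantum electrodynamics (QED). Here $D$ is the Dirac operator containing the quantized vector potential, $\Hf$ is the radiation field energy, and $\gamma$ measures the nuclear charge. The vector potential depends on a charge $e$ and an ultra-violet cut-off $\Lambda$, and it is not regularized in the infra-red. The model is due to Lieb and Loss \cite{LL02}. K\"onenberg, Matte, and Stockmeyer \cite{KMS} proved that $\inf\sigma(H_\gamma^+)$ is an evenly degenerate eigenvalue, for all $e$ and $\Lambda$ and all $\gamma\in(0,\gc)$, where
$$
\gc:=2/(2/\pi+\pi/2)\,.
$$
Our purpose is to give a simpler proof of their theorem.

The proof in \cite{KMS} follows the scheme developed for non-relativistic QED in \cite{BFS,GLL}. The photons first receive a mass, and the massive operator is compared with a discretized one. The mass is then removed by means of exponential localization \cite{MS}, a soft photon bound, a photon derivative bound, and an anisotropic imbedding theorem. Both approximations change the vector potential and, hence, the non-local projection $P^+$, so that a convergence theory for no-pair operators is required. Further work goes into the domain questions raised by the infra-red bounds. The review \cite{KMSrev} streamlines several steps but retains the scheme, and \cite{KM} builds on the sub-critical result to reach $\gamma=\gc$. For other models the final compactness step has been simplified; see, e.g., \cite{HM}. A different variational argument, which removes soft photons from mixed states, has recently been applied to a constrained problem in non-relativistic QED \cite{CLPT}.

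We keep the quadratic form fixed and only restrict it to smaller spaces of trial vectors. In the $n$-th space the electron is confined to a ball, and there are at most $n$ photons, whose wave functions are step functions on a finite grid. A minimizer $\phi_n$ exists by Rellich's theorem. The point of this choice is that the trial space is invariant under multiplication by smooth functions of $\V{x}$ and under annihilation operators, and that an annihilated photon may be created again without leaving the space. Therefore, $\phi_n$ satisfies an {\em exact} pull-through formula and an {\em exact} gauge identity, and all vectors in these formulas obviously lie in the form domain. They give compactness of $\{\phi_n\}$ in a single step.

Several ingredients are adapted from earlier work. The doubling of the operator and the treatment of the sign of $D$ by resolvent integrals come from \cite{KMS,MS}. The use of gauge invariance against the infra-red singularity goes back to \cite{BFS,GLL}, and compactness in Fock space is deduced from a pull-through formula in \cite{Ge,GLL}. Step functions in momentum space are a classical device, used also in \cite{BFS,KMS}. Our proof of binding combines a sliding localization as in \cite{LL03} with the cancellation of a first order term observed in \cite{KMS}. The Kramers argument is that of \cite{KMS,MiSp}. All these steps are proved below. The results we take for granted are listed in Section~\ref{sec-model}. We do not re-derive the additional results of \cite{KMS} on operator domains, general coupling functions, or $\gamma\ge\gc$.

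\smallskip

\noindent
{\em Organization of the article.}
Section~\ref{sec-model} contains the definitions and results. In Section~\ref{sec-rb} we determine the form domain and derive the commutator identities. Binding is shown in Section~\ref{sec-binding}. The minimizers $\phi_n$ are constructed and localized in Section~\ref{sec-Ritz}. In Section~\ref{sec-ex} we pass to the limit with the help of two infra-red bounds, which are verified in Section~\ref{sec-IR}. Appendix~\ref{app} supplies the estimates on the sign of $D$.

\smallskip

\noindent
{\em Frequently used notation.}
We write $\dom(T)$ for the domain of $T$. Forms are anti-linear in the first argument, and $\fh[\psi]:=\fh(\psi,\psi)$. The letters $c,C$ stand for varying positive constants depending only on $e$, $\Lambda$, and $\gamma$. We put $\langle y\rangle:=(1+y^2)^{1/2}$, $\rho(\V{x}):=(1+|\V{x}|^2)^{1/2}$, and, for $\V{v}:\RR^3\to\CC^3$,
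$$
\|\V{v}\|_*:=\sup_{\V{x}}|\V{v}(\V{x})|/\rho(\V{x})\,.
$$

\section{Definition of the model and main results}\label{sec-model}

\noindent
Let $\Fock$ be the bosonic Fock space over $\HP:=L^2(\RR^3\times\ZZ_2,dk)$, where $k=(\V{k},\lambda)$, and let $\HR:=L^2(\RR^3_{\V{x}},\CC^4)\otimes\Fock$. The creation and annihilation operators are $\ad(f)$ and $a(f)=\int\ol{f(k)}\,a(k)\,dk$, where
$$
(a(k)\psi)^{(\ell)}(k_1,\dots,k_\ell)=(\ell+1)^{1/2}\,\psi^{(\ell+1)}(k,k_1,\dots,k_\ell)\,.
$$
We set $\omega(k):=|\V{k}|$, $\Hf:=d\Gamma(\omega)$, and $N:=d\Gamma(\id)$. The vector potential is
$$
\V{A}(\V{x}):=\ad(\V{G}_{\V{x}})+a(\V{G}_{\V{x}})\,,\qquad
\V{G}_{\V{x}}(k):=-e\,\frac{\id_{\{|\V{k}|\le\Lambda\}}}{2\pi|\V{k}|^{1/2}}\,e^{-i\V{k}\cdot\V{x}}\,\veps(k)\,,
$$
with $e\in\RR$, $\Lambda>0$, $\veps(\V{k},0):=\V{k}_\bot/|\V{k}_\bot|$, $\veps(\V{k},1):=(\V{k}/|\V{k}|)\wedge\veps(\V{k},0)$, and $\V{k}_\bot:=(k^{(2)},-k^{(1)},0)$. With the Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ in the standard representation we put
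$$
D_0:=-i\valpha\cdot\nabla+\beta\,,\qquad D:=D_0+\valpha\cdot\V{A}\,.
$$
Let $\core$ be the algebraic tensor product of $C_0^\infty(\RR^3,\CC^4)$ with the space of Fock vectors having finitely many non-zero components, each bounded and compactly supported. It is dense in the Hilbert space
$$
\cQ:=\dom(|D_0|^{1/2})\cap\dom(\Hf^{1/2})\,,\qquad
\nQ{\psi}^2:=\|\,|D_0|^{1/2}\psi\|^2+\|\Hf^{1/2}\psi\|^2.
$$
We shall use the following known facts.
\begin{enumerate}
\item[(F1)] The operator $\valpha\cdot\V{A}$ is $\Hf^{1/2}$-bounded, and so are $a(f)$ and $\ad(f)$ if $f,\omega^{-1/2}f\in\HP$. Both $D_0$ and $D$ are essentially self-adjoint on $\core$ (Nelson's commutator theorem; see \cite{LL02}). Their closures, denoted by the same symbols, have no spectrum in $(-1,1)$.
\item[(F2)] Kato's inequality $|\V{x}|^{-1}\le(\pi/2)|D_0|$ holds. If $\psi\in\dom(|D_0|^{1/2})$ lies in the positive spectral subspace of $D_0$, then, by \cite{EPS,Tix},
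\begin{equation}\label{BR}
\gc\,\|\,|\V{x}|^{-1/2}\psi\|^2\le\|\,|D_0|^{1/2}\psi\|^2.
\end{equation}
\item[(F3)] Multiplication by a bounded Lipschitz function of $\V{x}$ is bounded on $H^{1/2}(\RR^3)$ and on $\cQ$. Restriction to a ball is compact from $H^{1/2}(\RR^3)$ to $L^2$ (Rellich's theorem).
\end{enumerate}
We write $S:=D|D|^{-1}$ and $P^\pm:=(\id\pm S)/2$, and define $S_0$, $P_0^\pm$ in the same way from $D_0$. The unitary matrix $\tau:=\alpha_1\alpha_2\alpha_3\beta$ anti-commutes with $D$ and $D_0$. Hence $\tau P^-=P^+\tau$, and \eqref{BR} is also true in the negative spectral subspace of $D_0$.

\begin{proposition}\label{prop-form}
Let $\gamma\in[0,\gc)$. The quadratic form of \eqref{NP} on $P^+\core$ is semi-bounded and closable, and its closure has the domain $P^+\cQ\subset\cQ$.
\end{proposition}

\begin{proof}
See Subsection~\ref{ssec-form}.
\end{proof}

From now on $H_\gamma^+$ is the self-adjoint operator in $P^+\HR$ associated with this closure, i.e., the Friedrichs extension studied in \cite{KMS}. We set
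$$
E_\gamma:=\inf\sigma(H_\gamma^+)\,,\qquad\Sigma:=\inf\sigma(H_0^+)\,.
$$

\begin{theorem}[{\bf Binding}]\label{thm-binding}
If $\gamma\in(0,\gc)$, then $E_\gamma<\Sigma$.
\end{theorem}

\begin{proof}
See Section~\ref{sec-binding}.
\end{proof}

The main theorem of \cite{KMS} reads as follows.

\begin{theorem}[{\bf Existence and degeneracy of ground states}]\label{thm-main}
Let $e\in\RR$, $\Lambda>0$, and $\gamma\in(0,\gc)$. Then $E_\gamma$ is an eigenvalue of $H_\gamma^+$, and it is evenly degenerate.
\end{theorem}

As in \cite{KMS}, even degeneracy is meant in the sense of Kramers' theorem: the eigenspace has an orthonormal basis made up of pairs $\phi,\vartheta\phi$, where $\vartheta$ is an anti-unitary symmetry.

\begin{proof}
An eigenvector is constructed in Section~\ref{sec-ex}. For the degeneracy we set $(\vartheta\psi)(\V{x}):=\alpha_1\alpha_3\beta\,\ol{\psi(-\V{x})}$, where the bar conjugates all spinor and Fock space components. The real matrix $\alpha_1\alpha_3\beta$ has square $-\id$. It commutes with the real matrices $\alpha_1,\alpha_3,\beta$ and anti-commutes with the imaginary matrix $\alpha_2$. Thus $\vartheta$ is anti-unitary, $\vartheta^2=-\id$, and $\vartheta$ commutes with all four Dirac matrices. It preserves $\core$ and commutes with $-i\nabla$, $|\V{x}|$, $\Hf$, and, since $\ol{\V{G}_{-\V{x}}}=\V{G}_{\V{x}}$, with $\V{A}$. Hence it commutes with $D$, $P^+$, and $H_\gamma^+$. Anti-unitarity gives $\SP{\vartheta\phi}{\phi}=\SP{\vartheta\phi}{\vartheta^2\phi}=-\SP{\vartheta\phi}{\phi}$, so that $\vartheta\phi\perp\phi$. Orthogonal complements of $\vartheta$-invariant subspaces are $\vartheta$-invariant. A maximal orthonormal system of pairs $\phi,\vartheta\phi$ in the eigenspace is therefore a basis of it.
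\end{proof}

\section{Relative bounds and commutators}\label{sec-rb}

\noindent
In this section $\gamma\in[0,\gc)$. We put $R\equiv R(y):=(D-iy)^{-1}$, $y\in\RR$, so that $\|R\|\le\langle y\rangle^{-1}$. For a bounded continuous vector field $\V{v}:\RR^3\to\CC^3$, we define
$$
\dS{\V{v}}:=-\int_\RR R\,(\valpha\cdot\V{v})\,R\,\frac{dy}{\pi}\,.
$$
This is the first order change of $S$ when $\V{v}$ is added to $\V{A}$.

Throughout the section $u\in C^\infty(\RR^3,\RR)$ has a bounded gradient, $f\in\HP$ is bounded with compact support, and $\SP{f}{\V{G}}$ is the vector field $\V{x}\mapsto\SP{f}{\V{G}_{\V{x}}}$. In both cases
\begin{equation}\label{cases}
(b,\V{v})=(u,\,i\nabla u)\qquad\text{and}\qquad(b,\V{v})=(a(f),\,\SP{f}{\V{G}})\,,
\end{equation}
the operators $b$ and $b^*$ preserve $\core$, and
\begin{equation}\label{bD}
[b,D]=\valpha\cdot\V{v}\,,\qquad[b^*,D]=-\valpha\cdot\ol{\V{v}}\qquad\text{on }\core\,.
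\end{equation}
They also preserve the space $\Qc$ of all vectors in $\cQ$ with compact support in $\V{x}$ and finitely many non-zero Fock space components. The next lemma, proved in Appendix~\ref{app}, contains all we need to know about $S$.

\begin{lemma}\label{le-S}
(i) $S$ is bounded on $\cQ$, and $\|\,|D_0|^{3/4}(S-S_0)\psi\|\le C\nQ{\psi}$, for $\psi\in\cQ$.

\smallskip\noindent
(ii) $\dS{\V{v}}$ is bounded on $\cQ$ with norm at most $C\|\V{v}\|_\infty$. For $\psi\in\Qc$,
$$
\nQ{\dS{\V{v}}\psi}\le C\|\V{v}\|_*\nQ{\rho\psi}\,,\qquad
\nQ{\rho^{-1}\dS{\V{v}}\psi}\le C\|\V{v}\|_*\nQ{\psi}\,.
$$
(iii) For $(b,\V{v})$ as in \eqref{cases} and $\psi\in\Qc$, we have $S\psi\in\dom(b)\cap\dom(b^*)$ and
$$
bS\psi=Sb\psi+\dS{\V{v}}\psi\in\cQ\,,\qquad b^*S\psi=Sb^*\psi-\dS{\ol{\V{v}}}\psi\in\cQ\,.
$$
(iv) For every constant vector $\vxi\in\RR^3$ and $\psi\in\cQ$,
$$
\nQ{(e^{-i\vxi\cdot\V{x}}Se^{i\vxi\cdot\V{x}}-S-\dS{\vxi})\psi}\le C|\vxi|^2\nQ{\psi}\,.
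$$
\end{lemma}

\subsection{The quadratic form}\label{ssec-form}

By (F1) and (F2) the forms of $D$ and $\Hf-\gamma/|\V{x}|$ extend from $\core$ to bounded symmetric forms on $\cQ$, which we call $\fd$ and $\fw$. The form of \eqref{NP} is the restriction of $\fh^+:=\fd+\fw$ to $P^+\core$. In order to admit trial vectors outside $P^+\HR$ we work with
$$
\fh(\eta,\psi):=\fd(\eta,S\psi)+\tfrac12\,\fw(\eta,\psi)+\tfrac12\,\fw(S\eta,S\psi)\,,\qquad\eta,\psi\in\cQ\,.
$$
This form is bounded on $\cQ$ by Lemma~\ref{le-S}(i). It is symmetric, because $\fd(\eta,S\psi)=\fd(S\eta,\psi)$ on $\core$ and hence on $\cQ$. Since $\fd[\tau\psi]=-\fd[\psi]$ and $\fw[\tau\psi]=\fw[\psi]$, we have
\begin{equation}\label{double}
\fh[\psi]=\fh^+[P^+\psi]+\fh^+[\tau P^-\psi]\,,\qquad\|\psi\|^2=\|P^+\psi\|^2+\|\tau P^-\psi\|^2,
\end{equation}
where both $P^+\psi$ and $\tau P^-\psi$ belong to $P^+\cQ$.

\begin{proof}[Proof of Proposition~\ref{prop-form}]
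We claim that
\begin{equation}\label{coercive}
\fh[\psi]\ge c\,\nQ{\psi}^2-C\,\|\psi\|^2,\qquad\psi\in\cQ\,.
\end{equation}
Lemma~\ref{le-S}(i) and H\"older's inequality give
$$
\|\,|D_0|^{1/2}(S-S_0)\psi\|\le C\,\nQ{\psi}^{2/3}\|\psi\|^{1/3}.
$$
In $\fh[\psi]$ we discard $\frac12\|\Hf^{1/2}S\psi\|^2\ge0$. Next, we omit $\SP{\psi}{\valpha\cdot\V{A}\,S\psi}$ and replace $S$ by $S_0$ in the remaining terms. By (F1) and Kato's inequality this causes an error of at most $C\nQ{\psi}^{5/3}\|\psi\|^{1/3}$. What is left equals
$$
\tfrac12\|\Hf^{1/2}\psi\|^2+\sum_\pm\big(\|\,|D_0|^{1/2}P_0^\pm\psi\|^2-\gamma\,\|\,|\V{x}|^{-1/2}P_0^\pm\psi\|^2\big)\,,
$$
which is at least $\min\{\frac12,1-\gamma/\gc\}\nQ{\psi}^2$ by \eqref{BR}. Young's inequality yields \eqref{coercive}.

Thus $\fh+C\SP{\cdot}{\cdot}$ is an equivalent scalar product on $\cQ$. As $P^+$ is a bounded projection on $\cQ$, the closure of $P^+\core$ in $\cQ$ is $P^+\cQ$, and on this space $\fh=\fh^+$.
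\end{proof}

From \eqref{double} we now read off
\begin{equation}\label{inf}
E_\gamma=\inf\{\fh[\psi]:\psi\in\cQ,\ \|\psi\|=1\}\,.
\end{equation}

\subsection{Two commutator identities}

For $\eta,\psi\in\cQ$, the current is the form
$$
\fj_{\V{v}}(\eta,\psi):=\SP{\eta}{\valpha\cdot\V{v}\,S\psi}+\fd(\eta,\dS{\V{v}}\psi)
+\tfrac12\,\fw(\dS{\ol{\V{v}}}\eta,S\psi)+\tfrac12\,\fw(S\eta,\dS{\V{v}}\psi)\,.
$$
It is complex linear in $\V{v}$.

\begin{lemma}\label{le-comm}
For all $\eta,\psi\in\Qc$,
\begin{align}
\fh(u\eta,\psi)-\fh(\eta,u\psi)&=i\,\fj_{\nabla u}(\eta,\psi)\,,\label{comm-u}\\
\fh(\ad(f)\eta,\psi)-\fh(\eta,a(f)\psi)&=\SP{\eta}{a(\omega f)\psi}+\fj_{\SP{f}{\V{G}}}(\eta,\psi)\label{comm-a}\\
&\quad+\tfrac12\SP{S\eta}{\dS{\SP{\omega f}{\V{G}}}\psi}\,.\nonumber
\end{align}
Moreover, for every bounded continuous $\V{v}$,
\begin{equation}\label{j-bd}
|\fj_{\V{v}}(\eta,\psi)|\le C\,\nQ{\eta}\,\min\big\{\|\V{v}\|_\infty\nQ{\psi}\,,\ \|\V{v}\|_*\nQ{\rho\psi}\big\}\,.
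\end{equation}
\end{lemma}

\begin{proof}
The first bound in \eqref{j-bd} is immediate from Lemma~\ref{le-S}(i) and (ii). For the second one we note that $\nQ{\rho S\psi}\le C\nQ{\rho\psi}$, by Lemma~\ref{le-S}(iii) with $u=\rho$. As $\fw$ is local in $\V{x}$, we have $\fw(\dS{\ol{\V{v}}}\eta,S\psi)=\fw(\rho^{-1}\dS{\ol{\V{v}}}\eta,\rho S\psi)$. These remarks and the weighted bounds of Lemma~\ref{le-S}(ii) control all four terms of $\fj_{\V{v}}$.

It suffices to prove the identities for $\eta,\psi\in\core$. Indeed, each vector in $\Qc$ is a limit in $\cQ$ of vectors in $\core$ with uniformly bounded $\V{x}$-supports and photon numbers, and under such bounds $b$ and $b^*$ are continuous in the norm of $\cQ$. Put $b':=0$ if $b=u$, and $b':=a(\omega f)$ if $b=a(f)$. Whenever $\zeta,\varphi,b^*\zeta,b\varphi\in\cQ$,
\begin{equation}\label{bw}
\fw(b^*\zeta,\varphi)-\fw(\zeta,b\varphi)=\SP{\zeta}{b'\varphi}\,.
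\end{equation}
For $b=u$ this is locality. For $b=a(f)$ it is the relation $[a(f),\Hf]=a(\omega f)$, summed over the Fock space sectors. Lemma~\ref{le-S}(iii), \eqref{bD}, and \eqref{bw} give
\begin{align*}
\fd(b^*\eta,S\psi)-\fd(\eta,Sb\psi)&=\SP{\eta}{\valpha\cdot\V{v}\,S\psi}+\fd(\eta,\dS{\V{v}}\psi)\,,\\
\fw(Sb^*\eta,S\psi)-\fw(S\eta,Sb\psi)&=\SP{S\eta}{b'S\psi}+\fw(\dS{\ol{\V{v}}}\eta,S\psi)+\fw(S\eta,\dS{\V{v}}\psi)\,.
\end{align*}
Consequently,
$$
\fh(b^*\eta,\psi)-\fh(\eta,b\psi)=\fj_{\V{v}}(\eta,\psi)+\tfrac12\SP{\eta}{b'\psi}+\tfrac12\SP{S\eta}{b'S\psi}\,.
$$
For $b=u$ this is \eqref{comm-u}. For $b=a(f)$ we apply Lemma~\ref{le-S}(iii) to $a(\omega f)S\psi$ and obtain \eqref{comm-a}.
\end{proof}

\section{Existence of binding}\label{sec-binding}

\noindent
From now on $\gamma\in(0,\gc)$ is fixed and $E:=E_\gamma$. We write $\fh_0$ for the form $\fh$ with $\gamma$ replaced by $0$.

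\begin{proof}[Proof of Theorem~\ref{thm-binding}]
Let $L\ge1$ and choose a normalized $\psi\in\core$ with $\fh_0[\psi]\le\Sigma+L^{-2}$. Then $\nQ{\psi}\le C$ by \eqref{coercive}. Conjugation with $e^{i\vxi\cdot\V{x}}$ adds $\valpha\cdot\vxi$ to $D$ and does not affect $\Hf$. Hence Lemma~\ref{le-S}(ii) and (iv) imply
\begin{equation}\label{boost}
\fh_0[e^{i\vxi\cdot\V{x}}\psi]\le\fh_0[\psi]+l(\vxi)+C\,(|\vxi|^2+|\vxi|^4)\,,\qquad\vxi\in\RR^3,
\end{equation}
where $l(\vxi):=\fj_{\vxi}[\psi]$, taken at $\gamma=0$, is linear in $\vxi$.

Fix a real, even, $L^2$-normalized $\chi\in C_0^\infty(\{|\V{x}|<1\})$. Set $\chi_L:=L^{-3/2}\chi(\cdot/L)$ and $\psi_{\V{z}}:=\chi_L(\cdot-\V{z})\,\psi$, so that $\int\|\psi_{\V{z}}\|^2d^3\V{z}=1$. The inverse Fourier transform of the $\cQ$-valued function $\V{z}\mapsto\psi_{\V{z}}$ is $\vxi\mapsto\widehat{\chi}_L(\vxi)\,e^{i\vxi\cdot\V{x}}\psi$. By Plancherel's theorem and \eqref{boost},
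$$
\int\fh_0[\psi_{\V{z}}]\,d^3\V{z}=\int|\widehat{\chi}_L(\vxi)|^2\,\fh_0[e^{i\vxi\cdot\V{x}}\psi]\,d^3\vxi\le\Sigma+CL^{-2}.
$$
The linear term has dropped out because $|\widehat{\chi}_L|^2$ is even. So there is some $\V{z}$ with $\psi_{\V{z}}\ne0$ and $\fh_0[\psi_{\V{z}}]\le(\Sigma+CL^{-2})\|\psi_{\V{z}}\|^2$.

The unitary translation $(U\varphi)(\V{x}):=e^{i\V{z}\cdot d\Gamma(\V{k})}\varphi(\V{x}+\V{z})$ commutes with $D$ and $\Hf$ and thus preserves $\fh_0$. The vector $\varphi:=U\psi_{\V{z}}/\|\psi_{\V{z}}\|$ is supported in $\{|\V{x}|\le L\}$, whence
$$
E\le\fh[\varphi]\le\fh_0[\varphi]-\frac{\gamma}{2}\,\|\,|\V{x}|^{-1/2}\varphi\|^2\le\Sigma+\frac{C}{L^2}-\frac{\gamma}{2L}\,.
$$
For large $L$, the right side is less than $\Sigma$.
\end{proof}

Binding will enter through the following consequence.

\begin{lemma}\label{le-ext}
There are $L,c_0>0$ such that $\fh[\varphi]-E\|\varphi\|^2\ge c_0\nQ{\varphi}^2$, for all $\varphi\in\Qc$ vanishing on $\{|\V{x}|\le L\}$.
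\end{lemma}

\begin{proof}
We have $\fh_0[\varphi]-E\|\varphi\|^2\ge(\Sigma-E)\|\varphi\|^2$ with $\Sigma-E>0$. Together with \eqref{coercive} this gives $\fh_0[\varphi]-E\|\varphi\|^2\ge2c_0\nQ{\varphi}^2$ on $\cQ$, for some $c_0>0$. For $L\ge1$, pick a smooth $u$ with $0\le u\le1$ and $|\nabla u|\le C/L$, equal to $0$ on $\{|\V{x}|\le L/2\}$ and to $1$ on $\{|\V{x}|\ge L\}$. If $\varphi$ is as in the statement, then $\varphi=u\varphi$, so that $S\varphi=uS\varphi-\dS{i\nabla u}\varphi$. Kato's inequality and Lemma~\ref{le-S}(ii) yield
$$
\fh_0[\varphi]-\fh[\varphi]=\frac{\gamma}{2}\,\|\,|\V{x}|^{-1/2}\varphi\|^2+\frac{\gamma}{2}\,\|\,|\V{x}|^{-1/2}S\varphi\|^2\le\frac{C}{L}\,\nQ{\varphi}^2.
$$
It remains to choose $L\ge C/c_0$.
\end{proof}

\section{Ground states in truncated Fock spaces}\label{sec-Ritz}

\subsection{The trial spaces}

For $n\in\NN$, we partition $\RR^3\times\ZZ_2$ into the dyadic cells $2^{-n}(\boldsymbol{\nu}+[0,1)^3)\times\{\lambda\}$, $\boldsymbol{\nu}\in\ZZ^3$, $\lambda\in\ZZ_2$. Their diameter is less than $1$. Let $\HP_n\subset\HP$ be spanned by the characteristic functions of the cells contained in $B_n:=[-n,n)^3\times\ZZ_2$. We define
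\begin{align*}
\Fock_n&:=\bigoplus_{\ell=0}^n\HP_n^{\otimes_{\mathrm{s}}\ell}\subset\Fock\,,\\
\cQ_n&:=\big\{\psi\in H^{1/2}(\RR^3,\CC^4)\otimes\Fock_n:\ \psi(\V{x})=0\ \text{for}\ |\V{x}|>n\big\}\subset\Qc\,.
\end{align*}
The $\cQ_n$ are increasing closed subspaces of $\cQ$. Their union is dense in $\cQ$, because dyadic step functions are dense in $\dom(\omega^{1/2})$ with its graph norm. Each $\cQ_n$ is invariant under multiplication by smooth functions of $\V{x}$.

Since $\dim\Fock_n<\infty$, the imbedding $\cQ_n\subset\HR$ is compact by (F3). In view of \eqref{coercive} the infimum
$$
E^{(n)}:=\inf\{\fh[\psi]:\psi\in\cQ_n,\ \|\psi\|=1\}
$$
is therefore attained at some normalized $\phi_n\in\cQ_n$. By \eqref{inf} and \eqref{coercive},
\begin{equation}\label{En}
E^{(n)}\searrow E\,,\qquad\nQ{\phi_n}\le C\,.
\end{equation}
We put $\fq_n:=\fh-E^{(n)}\SP{\cdot}{\cdot}$. For all $\eta\in\cQ_n$, we then have the Euler--Lagrange equation
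\begin{equation}\label{EL}
\fq_n(\eta,\phi_n)=0\,,
\end{equation}
as well as
\begin{equation}\label{qn}
0\le\fq_n[\eta]\le C\nQ{\eta}^2\,,\qquad\nQ{\eta}^2\le C\,(\fq_n[\eta]+\|\eta\|^2)\,.
\end{equation}
The identities \eqref{comm-u} and \eqref{comm-a} remain true with $\fq_n$ in place of $\fh$.

\subsection{Localization and gauge invariance}

\begin{lemma}\label{le-loc}
For all $n\in\NN$, $\eta\in\cQ_n$, and constant $\vxi\in\RR^3$,
\begin{align}
\nQ{\rho\,\phi_n}&\le C\,,\label{loc}\\
|\fj_{\vxi}(\eta,\phi_n)|&\le C\,|\vxi|\,\fq_n[\eta]^{1/2}.\label{gauge}
\end{align}
\end{lemma}

\begin{proof}
For every $u$ as in Section~\ref{sec-rb}, \eqref{comm-u} and \eqref{EL} give the gauge identity
\begin{equation}\label{Ward}
\fq_n(\eta,u\phi_n)=-i\,\fj_{\nabla u}(\eta,\phi_n)\,,\qquad\eta\in\cQ_n\,.
\end{equation}
Let $L$ and $c_0$ be as in Lemma~\ref{le-ext}, and choose $u$ equal to $0$ on $\{|\V{x}|\le L\}$ and to $\rho$ on $\{|\V{x}|\ge2L\}$. We take $\eta=u\phi_n$ and use \eqref{j-bd} and \eqref{En}. As soon as $E^{(n)}-E\le c_0/2$, we obtain
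$$
(c_0/2)\,\nQ{u\phi_n}^2\le\fq_n[u\phi_n]\le C\,\nQ{u\phi_n}\,.
$$
This proves \eqref{loc}, since $\rho-u\in C_0^\infty(\RR^3)$ and since $\rho\phi_n\in\cQ$ for each of the finitely many remaining $n$.

Next, choose $u(\V{x})=\vxi\cdot\V{x}$. By (F3) and \eqref{loc}, $\nQ{u\phi_n}\le C|\vxi|$. Hence \eqref{gauge} follows from \eqref{Ward}, \eqref{qn}, and the Cauchy--Schwarz inequality for the non-negative form $\fq_n$ on $\cQ_n$.
\end{proof}

\section{Existence of ground states}\label{sec-ex}

\noindent
Let $I_n(k)$ be the cell of the $n$-th partition containing $k$. For a scalar or vector-valued function $g$, let $(M_ng)(k)$ be its mean value over $I_n(k)$. The $\HR$-valued function
$$
\Phi_n(k):=a(k)\,\phi_n
$$
is constant on the cells $I_n(k)$, and in this way it is defined for every $k$. It vanishes outside $B_n$. The following bounds are proved in Section~\ref{sec-IR}.

\begin{proposition}[{\bf Infra-red bounds}]\label{prop-IR}
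For all $n\in\NN$ and $\V{k}\ne0$,
\begin{equation}\label{spb}
\|\Phi_n(k)\|\le C\,|\V{k}|^{-1}\,\id_{\{|\V{k}|\le\Lambda+1\}}\,.
\end{equation}
Furthermore,
\begin{equation}\label{equi}
\epsilon_m:=\sup_{n\ge m}\int\|\Phi_n(k)-(M_m\Phi_n)(k)\|^2\,dk\longrightarrow0\,,\qquad m\to\infty\,.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-main} (existence)]
Let $\Pi_m=\id_{B_m}M_m$ be the orthogonal projection in $\HP$ onto $\HP_m$, and set
$$
K_m:=\id_{\{|\V{x}|\le m\}}\otimes\id_{\{N\le m\}}\Gamma(\Pi_m)\,.
$$
The second factor is the projection onto $\Fock_m$, so that $K_m:\cQ\to\HR$ is compact by (F3). For commuting orthogonal projections, $\id-\prod_ip_i\le\sum_i(\id-p_i)$. Applying this in each Fock space sector we get
$$
\id-K_m\le m^{-2}\rho^2+m^{-1}N+d\Gamma(\id-\Pi_m)\,.
$$
By \eqref{spb}, $\SP{\phi_n}{N\phi_n}=\int\|\Phi_n\|^2dk\le C$. For $n\ge m>\Lambda+2$, we further have $\Pi_m\Phi_n=M_m\Phi_n$ and, hence,
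$$
\SP{\phi_n}{d\Gamma(\id-\Pi_m)\phi_n}=\int\|\Phi_n-\Pi_m\Phi_n\|^2\,dk\le\epsilon_m\,.
$$
With \eqref{loc} and \eqref{equi} we conclude that
$$
\sup_{n\ge m}\|\phi_n-K_m\phi_n\|^2\le C/m+\epsilon_m\longrightarrow0\,,\qquad m\to\infty\,.
$$
For each $m$, the set $\{K_m\phi_n:n\in\NN\}$ is relatively compact in $\HR$ by \eqref{En}. Therefore $\{\phi_n\}$ is totally bounded in $\HR$. A subsequence converges, strongly in $\HR$ and weakly in $\cQ$, to some normalized $\phi$. By \eqref{En} and the weak lower semi-continuity of $\fh[\,\cdot\,]+C\|\cdot\|^2$ on $\cQ$, we have $\fh[\phi]\le E$. According to \eqref{double}, both $\psi=P^+\phi$ and $\psi=\tau P^-\phi$ then satisfy $\fh^+[\psi]=E\|\psi\|^2$. At least one of them is non-zero, and it is an eigenvector of $H_\gamma^+$ with eigenvalue $E=\inf\sigma(H_\gamma^+)$.
\end{proof}

\section{Infra-red bounds}\label{sec-IR}

\subsection{A formula for $a(k)\,\phi_n$}

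We put $\omega_n:=M_n\omega$ and introduce the vector fields
$$
\V{v}_{n,k}(\V{x}):=(M_n\V{G}_{\V{x}})(k)\,,\qquad\V{w}_{n,k}(\V{x}):=(M_n(\omega\V{G}_{\V{x}}))(k)\,.
$$
Let $\cQ_n'$ be the space of vectors in $\cQ_n$ with at most $n-1$ photons. It contains every $\Phi_n(k)$.

\begin{lemma}\label{le-pull}
For all $k\in B_n$ and $\eta\in\cQ_n'$,
\begin{equation}\label{pull}
\fq_n(\eta,\Phi_n(k))+\omega_n(k)\SP{\eta}{\Phi_n(k)}
=-\fj_{\V{v}_{n,k}}(\eta,\phi_n)-\tfrac12\SP{S\eta}{\dS{\V{w}_{n,k}}\phi_n}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $f:=\id_{I_n(k)}/|I_n(k)|\in\HP_n$. As $\Phi_n$ is constant on $I_n(k)$, we have $a(f)\phi_n=\Phi_n(k)$ and $a(\omega f)\phi_n=\omega_n(k)\Phi_n(k)$. Since $\ad(f)\eta\in\cQ_n$, \eqref{EL} gives $\fq_n(\ad(f)\eta,\phi_n)=0$. Thus \eqref{pull} is \eqref{comm-a} with $\psi=\phi_n$.
\end{proof}

\subsection{Derivation of the infra-red bounds}

We first observe that, uniformly in $n$,
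\begin{equation}\label{mean}
M_n(\omega^{-1})\le C\omega^{-1},\qquad M_n(\omega^{-1/2})\le C\omega^{-1/2},\qquad\omega_n\ge c\,\omega\,.
\end{equation}
Indeed, let $r$ be the diameter of $I_n(k)$. If $|\V{k}|\ge2r$, then $\omega\ge|\V{k}|/2$ on $I_n(k)$. Otherwise the cell lies in $\{\omega\le3r\}$, and the mean of $1/\omega$ over it is at most $C/r\le2C/|\V{k}|$. This proves the first bound. The other two follow from it by Jensen's inequality.

\begin{proof}[Proof of Proposition~\ref{prop-IR}]
To prove \eqref{spb} we may assume that $k\in B_n$. We take $\eta=\Phi_n(k)$ in \eqref{pull}, whose left side becomes
$$
X:=\fq_n[\eta]+\omega_n(k)\,\|\eta\|^2.
$$
If $|\V{k}|>\Lambda+1$, then $\V{v}_{n,k}=\V{w}_{n,k}=0$, so that $X=0$ and $\eta=0$. Let $|\V{k}|\le\Lambda+1$. Then $\omega_n(k)\le\Lambda+2$, and \eqref{qn} implies $\omega_n(k)\nQ{\eta}^2\le CX$. We split off the constant vector $\vxi:=\V{v}_{n,k}(\V{0})$, which is real. From $|e^{-i\V{p}\cdot\V{x}}-1|\le|\V{p}|\,|\V{x}|$, \eqref{mean}, and Jensen's inequality we get
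$$
|\vxi|\le C|\V{k}|^{-1/2},\qquad
\|\V{v}_{n,k}-\vxi\|_*+\|\V{w}_{n,k}\|_*\le C\,(M_n\omega^{1/2})(k)\le C\,\omega_n(k)^{1/2}.
$$
We estimate $\fj_{\vxi}$ by \eqref{gauge}, and the remaining terms in \eqref{pull} by \eqref{j-bd}, Lemma~\ref{le-S}(ii), and \eqref{loc}. The result is
$$
X\le C\,|\V{k}|^{-1/2}\,\fq_n[\eta]^{1/2}+C\,\omega_n(k)^{1/2}\nQ{\eta}\le C\,|\V{k}|^{-1/2}X^{1/2}.
$$
Hence $c\,|\V{k}|\,\|\eta\|^2\le X\le C/|\V{k}|$, which is \eqref{spb}.

To prove \eqref{equi} we fix $k$ with $\V{k}_\bot\ne0$ and $|\V{k}|\ne\Lambda$. Since $|e^{-i\V{p}\cdot\V{x}}-e^{-i\V{k}\cdot\V{x}}|\le|\V{p}-\V{k}|\,\rho(\V{x})$, the vector fields $\V{x}\mapsto\V{G}_{\V{x}}(p)$ and $\V{x}\mapsto\omega(p)\V{G}_{\V{x}}(p)$ depend continuously on $p$ at $p=k$ in the norm $\|\cdot\|_*$. Consequently, there are numbers $\delta_m(k)\to0$, $m\to\infty$, such that
$$
|\omega_n(k)-\omega_n(p)|+\|\V{v}_{n,k}-\V{v}_{n,p}\|_*+\|\V{w}_{n,k}-\V{w}_{n,p}\|_*\le\delta_m(k)\,,
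$$
for all $n\ge m$ and $p\in I_m(k)$. Here we used that $I_n(k)$ and $I_n(p)$ are contained in $I_m(k)$. Let $m$ be so large that $I_m(k)\subset B_m$ and $\omega\ge|\V{k}|/2$ on $I_m(k)$. We subtract the identities \eqref{pull} at $k$ and at $p$, both with $\eta:=\Phi_n(k)-\Phi_n(p)$. Using \eqref{j-bd}, Lemma~\ref{le-S}(ii), and \eqref{loc} once more, we find
$$
\fq_n[\eta]+\omega_n(p)\,\|\eta\|^2\le\delta_m(k)\,\big(\|\Phi_n(k)\|+C\big)\,\nQ{\eta}\,.
$$
By \eqref{qn} the left side is at least $c\min\{1,|\V{k}|\}\nQ{\eta}^2$. In view of \eqref{spb} it follows that $\|\Phi_n(k)-\Phi_n(p)\|\le C_k\,\delta_m(k)$, with $C_k$ independent of $m$, $n$, and $p$. Averaging over $p\in I_m(k)$ we see that
$$
\sup_{n\ge m}\|\Phi_n(k)-(M_m\Phi_n)(k)\|\longrightarrow0\,,\qquad m\to\infty\,,
$$
for almost every $k$. By \eqref{spb} and \eqref{mean} these suprema are bounded by the square-integrable function $C|\V{k}|^{-1}\id_{\{|\V{k}|\le\Lambda+2\}}$. Dominated convergence gives \eqref{equi}.
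\end{proof}

\appendix

\section{Estimates on functions of the Dirac operator}\label{app}

\noindent
Here we derive Lemma~\ref{le-S} from (F1) and (F3). We set $\Theta:=(\Hf+1)^{1/2}$. This operator commutes with matrix-valued functions of $\V{x}$, and $\|\Theta\psi\|\le\nQ{\psi}$. By the spectral theorem,
\begin{equation}\label{sgn}
S\psi=\lim_{s\to\infty}\int_{-s}^sR(y)\,\psi\,\frac{dy}{\pi}\,,\qquad\psi\in\HR\,,
\end{equation}
and the same holds for $S_0$ and $R_0:=(D_0-iy)^{-1}$.

\begin{lemma}\label{le-R}
$R$ maps $\dom(\rho)$ into itself and $\dom(\Theta)$ into $\dom(D_0)\cap\dom(\Theta)$. If $t\in\{-1,0,1\}$ and $\psi,\rho^t\psi\in\dom(\Theta)$, then
\begin{equation}\label{R-bd}
\|\Theta\rho^tR\psi\|\le C\langle y\rangle^{-1}\|\Theta\rho^t\psi\|\,,\qquad
\nQ{\rho^tR\psi}\le C\langle y\rangle^{-1/2}\|\Theta\rho^t\psi\|\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $a(k)\Theta=(\Theta^2+|\V{k}|)^{1/2}a(k)$ and
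$$
0\le(\Theta^2+|\V{k}|)^{1/2}-\Theta\le|\V{k}|\,(\Theta^2+|\V{k}|)^{-1/2}.
$$
Thus $\|[a(k),\Theta]\psi\|\le|\V{k}|\,\|a(k)\Theta^{-1}\psi\|$ on $\core$. For $g,\omega^{1/2}g\in\HP$, the Cauchy--Schwarz inequality now gives $\|[a(g),\Theta]\psi\|\le\|\omega^{1/2}g\|\,\|\psi\|$. Taking adjoints we get the same bound for $\ad(g)$. So $[D,\Theta]=[\valpha\cdot\V{A},\Theta]$ extends from $\core$ to a bounded operator, as does $[D,\rho]=-i\valpha\cdot\nabla\rho$.

Let $T$ be $\Theta$ or $\rho$. For $\epsilon>0$, the bounded operator $T_\epsilon:=T(1+\epsilon T)^{-1}$ preserves $\core$, where $[D,T_\epsilon]=(1+\epsilon T)^{-1}[D,T](1+\epsilon T)^{-1}$. The identity $T_\epsilon R=RT_\epsilon+R[D,T_\epsilon]R$ holds on the dense set $(D-iy)\core$ and, hence, on $\HR$. Letting $\epsilon\searrow0$ we see that $R$ preserves $\dom(T)$ and
\begin{equation}\label{TR}
TR=RT+R\,[D,T]\,R\qquad\text{on }\dom(T)\,.
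\end{equation}
With $T=\Theta$ this proves the first bound in \eqref{R-bd}, for $t=0$.

If $\varphi\in\dom(D)\cap\dom(\Theta)$, then $\SP{D_0\eta}{\varphi}=\SP{\eta}{D\varphi-\valpha\cdot\V{A}\varphi}$, for all $\eta\in\core$. Hence $\varphi\in\dom(D_0)$ and $D_0\varphi=D\varphi-\valpha\cdot\V{A}\varphi$. In particular, $\|D_0R\psi\|\le C\|\Theta\psi\|$. Since $\|\,|D_0|^{1/2}R\psi\|^2\le\|D_0R\psi\|\,\|R\psi\|$, the second bound follows, for $t=0$.

The cases $t=\pm1$ reduce to $t=0$, because $\rho^{-1}$ is bounded on $\cQ$ and \eqref{TR} implies
$$
\rho R\psi=(R+R[D,\rho]R\rho^{-1})\,\rho\psi\,,\qquad
\rho^{-1}R\psi=(R-\rho^{-1}R[D,\rho]R)\,\rho^{-1}\psi\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le-S}]
(i): Integrating \eqref{TR} with $T=\Theta$ by means of \eqref{sgn} we obtain $\|\Theta S\psi\|\le C\|\Theta\psi\|$. On $\dom(\Theta)$ we have $R-R_0=-R_0(\valpha\cdot\V{A})R$, and $\|\,|D_0|^{3/4}R_0\|\le\langle y\rangle^{-1/4}$. By (F1) and \eqref{R-bd},
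$$
\|\,|D_0|^{3/4}(S-S_0)\psi\|\le C\int_\RR\langle y\rangle^{-5/4}dy\;\|\Theta\psi\|\,.
$$
As $S_0$ commutes with $|D_0|$, these two bounds prove (i).

\smallskip\noindent
(ii): Apply the second bound in \eqref{R-bd} to the left resolvent and the first bound to the right one. This gives
\begin{align*}
\nQ{R(\valpha\cdot\V{v})R\psi}&\le C\langle y\rangle^{-3/2}\min\big\{\|\V{v}\|_\infty\|\Theta\psi\|\,,\ \|\V{v}\|_*\|\Theta\rho\psi\|\big\}\,,\\
\nQ{\rho^{-1}R(\valpha\cdot\V{v})R\psi}&\le C\langle y\rangle^{-3/2}\,\|\V{v}\|_*\|\Theta\psi\|\,,
\end{align*}
and it remains to integrate over $y$.

\smallskip\noindent
(iii): Equip $\mathcal{Y}:=\dom(D_0)\cap\dom(\Theta)\cap\dom(\rho)$ with the sum of the graph norms. Cutting off and mollifying shows that $\core$ is dense in $\mathcal{Y}$. The operators $D$, $b$, and $b^*$ are bounded from $\mathcal{Y}$ to $\HR$. Hence \eqref{bD} implies
$$
\SP{b^*\zeta}{(D-iy)\varphi}-\SP{(D+iy)\zeta}{b\varphi}=\SP{\zeta}{\valpha\cdot\V{v}\,\varphi}\,,\qquad\zeta,\varphi\in\mathcal{Y}.
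$$
By Lemma~\ref{le-R} we may insert $\zeta=R(-y)\eta$ and $\varphi=R(y)\psi$ with $\eta,\psi\in\Qc$. This yields $bR\psi=Rb\psi-R(\valpha\cdot\V{v})R\psi$. Since $b$ is closed, \eqref{sgn} gives the first identity in (iii). The second one is obtained by replacing $(b,\V{v})$ with $(b^*,-\ol{\V{v}})$.

\smallskip\noindent
(iv): The operator $R_{\vxi}:=e^{-i\vxi\cdot\V{x}}Re^{i\vxi\cdot\V{x}}=(D+\valpha\cdot\vxi-iy)^{-1}$ obeys the first bound in \eqref{R-bd} with $t=0$, uniformly in $\vxi$. By the resolvent identity,
$$
R_{\vxi}-R+R(\valpha\cdot\vxi)R=R(\valpha\cdot\vxi)R_{\vxi}(\valpha\cdot\vxi)R\,.
$$
Applied to $\psi$, the right side has $\cQ$-norm at most $C|\vxi|^2\langle y\rangle^{-5/2}\|\Theta\psi\|$. An integration using \eqref{sgn} finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFS}
V.~Bach, J.~Fr\"ohlich, and I.~M.~Sigal.
Spectral analysis for systems of atoms and molecules coupled to the quantized radiation field.
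{\em Comm. Math. Phys.} {\bf 207} (1999), 249--290.

\bibitem{CLPT}
M.~A.~Csirik, A.~Laestadius, M.~Penz, and E.~I.~Tellgren.
Density functionals for the Pauli--Fierz Hamiltonian.
Preprint, arXiv:2611.01208.

\bibitem{EPS}
W.~D.~Evans, P.~Perry, and H.~Siedentop.
The spectrum of relativistic one-electron atoms according to Bethe and Salpeter.
{\em Comm. Math. Phys.} {\bf 178} (1996), 733--746.

\bibitem{Ge}
C.~G\'erard.
On the existence of ground states for massless Pauli--Fierz Hamiltonians.
{\em Ann. Henri Poincar\'e} {\bf 1} (2000), 443--459.

\bibitem{GLL}
M.~Griesemer, E.~H.~Lieb, and M.~Loss.
Ground states in non-relativistic quantum electrodynamics.
{\em Invent. Math.} {\bf 145} (2001), 557--595.

\bibitem{HM}
F.~Hiroshima and O.~Matte.
Ground states and associated path measures in the renormalized Nelson model.
arXiv:1903.12024.

\bibitem{KM}
M.~K\"onenberg and O.~Matte.
Ground states of semi-relativistic Pauli--Fierz and no-pair Hamiltonians in QED at critical Coulomb coupling.
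arXiv:1106.1393.

\bibitem{KMS}
M.~K\"onenberg, O.~Matte, and E.~Stockmeyer.
Existence of ground states of hydrogen-like atoms in relativistic QED II: The no-pair operator.
arXiv:1005.2109.

\bibitem{KMSrev}
M.~K\"onenberg, O.~Matte, and E.~Stockmeyer.
Hydrogen-like atoms in relativistic QED.
arXiv:1207.5134.

\bibitem{LL02}
E.~H.~Lieb and M.~Loss.
Stability of a model of relativistic quantum electrodynamics.
{\em Comm. Math. Phys.} {\bf 228} (2002), 561--588.

\bibitem{LL03}
E.~H.~Lieb and M.~Loss.
Existence of atoms and molecules in non-relativistic quantum electrodynamics.
{\em Adv. Theor. Math. Phys.} {\bf 7} (2003), 667--710.

\bibitem{MS}
O.~Matte and E.~Stockmeyer.
Exponential localization of hydrogen-like atoms in relativistic quantum electrodynamics.
{\em Comm. Math. Phys.} {\bf 295} (2010), 551--583.

\bibitem{MiSp}
T.~Miyao and H.~Spohn.
Spectral analysis of the semi-relativistic Pauli--Fierz Hamiltonian.
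{\em J. Funct. Anal.} {\bf 256} (2009), 2123--2156.

\bibitem{Tix}
C.~Tix.
Strict positivity of a relativistic Hamiltonian due to Brown and Ravenhall.
{\em Bull. London Math. Soc.} {\bf 30} (1998), 283--290.

\end{thebibliography}

\end{document}
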